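\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rabinowitz-Floer Homology for Dirac Equations with Critical Growth on Compact Spin Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} We extend the Rabinowitz-Floer homology of super-quadratic Dirac equations to the critical Sobolev exponent, at all action levels, and we compute it together with its equivariant versions. The non-linearity is required to satisfy a Pohozaev type condition, without which the result is false. As an application, the spinorial Brezis-Nirenberg equation $D\psi=\eta\psi+|\psi|^{\frac{2}{n-1}}\psi$ has solutions of arbitrarily large energy, for every $\eta>0$, on every closed spin manifold of dimension $n\geq4$.

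\tableofcontents

\section{Introduction}
Let $D$ be the Dirac operator of a closed Riemannian spin manifold $M$ of dimension $n\geq 2$. We study the problem
\begin{equation}\label{prob}
Du=\lambda h(x,u),\qquad \int_M H(x,u)=1,
\end{equation}
where $h=\partial_sH$ and $H(x,s)$ grows like $|s|^{p+1}$. Its solutions are the critical points of the strongly indefinite functional
$$E_H(u,\lambda)=\frac12\int_M\ip{Du}{u}-\lambda\Big(\int_MH(x,u)-1\Big).$$
For $p<\frac{n+1}{n-1}$, Maalaoui \cite[Theorems 2.2 and 2.3]{M} attached a Rabinowitz-Floer homology to $E_H$ and computed it. It vanishes, while its $S^1$- and $\Z_2$-equivariant versions are $\Z_2$ in every even degree and in every degree, respectively. Maalaoui and Martino \cite{MM} extended this to abstract starshaped potentials with compact gradient, and Gong and Lu \cite{GL} treated coupled systems. Isobe \cite{I2} developed a Morse-Floer theory for the unconstrained sub-critical equation.

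These constructions rely on the compactness of the non-linear term, which is lost when $p=\frac{n+1}{n-1}$. Palais-Smale sequences may then split off bubbles \cite{I1}, and so may sequences of solutions \cite{CCZ,WX}. Accordingly, the critical Dirac equation is treated in \cite[Section 8.2]{M} only below the energy of one bubble. The same threshold governs the work on the spinorial Brezis-Nirenberg equation
\begin{equation}\label{BN}
D\psi=\eta\psi+|\psi|^{\frac2{n-1}}\psi .
\end{equation}
Isobe \cite{I1} found one solution for $n\geq4$ and $\eta>0$ outside the spectrum. The closest results that we know are those of Bartsch and Xu \cite{BX}. They obtain a ground state for all $n\geq2$ and $\eta>0$, and a finite lower bound, depending on $\eta$, for the number of solutions. At the end of \cite[Section 2]{BX} they ask for an analogue of the theorem of Devillanova and Solimini \cite{DS}, which gives infinitely many solutions of the scalar Brezis-Nirenberg problem in dimension at least $7$.

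In this paper we construct and compute the homology for all $p\leq\frac{n+1}{n-1}$, with no restriction on the action. At the critical exponent we ask that $nH-\frac{n-1}2\ip{h}{s}$, which measures the failure of scale invariance, grow like a suitable sub-critical power. We deduce that \eqref{BN} has infinitely many solutions when $n\geq4$ and $\eta>0$, which is such an analogue.

The main step is an $L^\infty$ bound for critical points of bounded action, uniform over a family of sub-critical truncations of $H$. Its plan is that of \cite{DS}: split the solution into a regular and a concentrated part, find an annulus on which it is small, and apply a local Pohozaev identity. On a manifold one must also control the errors produced by the curvature and by the dependence of $H$ on $x$, in the presence of clusters of bubbles which are not classified. We do this by adapting the radius of the annulus and by dilating about a barycenter of the cluster. The concentration scale is read from the distribution function of $|u|$, so no bubble decomposition is needed. On the topological side we use the saddle point reduction of Amann and Zehnder \cite{AZ}, applied to homogeneous functions as in Givental's work \cite{Gi}, and a stabilization in the spirit of Szulkin \cite{Sz}.

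\section{Preliminaries}
We refer to \cite{F} for spin geometry. We write $\Sigma M$ for the spinor bundle, $\ip{\cdot}{\cdot}$ for the real part of its Hermitian product, $\|\cdot\|_b$ for the $L^b$ norm, and
$$\cH=H^{\frac12}(\Sigma M),\qquad m=\frac{n-1}2,\qquad 2^*=\frac nm=2+\frac1m .$$
The embedding $\cH\subset L^b$ is continuous for $b\leq 2^*$ and compact for $b<2^*$. Harmonic spinors and multiple eigenvalues are allowed. Homology has coefficients in $\Z_2$. The letter $G$ stands for one of the groups $\{1\}$, $\Z_2$, $S^1$, acting by scalar multiplication.

For a $C^1$ function $F(x,s)$ on $\Sigma M$, let $F_s$ be its gradient along the fibers and $F_x$ its differential in $x$, with $s$ moved by parallel transport. We set
$$\Pi_F=nF-m\ip{F_s}{s}.$$
We assume that $H$, $h=H_s$ and $\partial_sh$ are continuous, and we consider the following conditions, where $1<p\leq\frac{n+1}{n-1}$ and $c,c_1,c_2,C$ are positive constants.
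\begin{itemize}
\item[$(H0)$] $\ip{h(x,s)}{s}\geq\kappa H(x,s)-\xi(x)$, where $\kappa>0$, $\xi\in C(M)$ and $\int_M\xi<\kappa$.
\item[$(H1)$] $|\partial_sh(x,s)|\leq C(1+|s|^{p-1})$.
\item[$(H2)$] $\ip{h(x,s)}{s}-H(x,s)\geq c_1|s|^{p+1}-c_2$.
\item[$(H3)$] $H$ is $C^1$ on $\Sigma M$, $\Pi_H\geq c|s|^q-C$ for some $q<2^*$, and one of the following holds:
\begin{itemize}
\item[(1)] $q>2^*-\frac2n$ and $|H_x|\leq C(1+|s|^{2^*})$;
\item[(2)] $n\geq3$, $q>2^*-\frac4{n+1}$ and $|H_x-H\beta|\leq C(1+|\Pi_H|)$ for some smooth $1$-form $\beta$.
\end{itemize}
\end{itemize}
Conditions $(H1)$ and $(H2)$ are those of \cite{M}, with the critical exponent now allowed. Condition $(H0)$ makes the constraint starshaped, as is required in \cite{MM}. Something of this kind is needed already for sub-critical $p$: for large $C$, the function $|s|^{p+1}+C$ satisfies $(H1)$ and $(H2)$ and has an empty constraint. Under $(H2)$, condition $(H0)$ holds if $c_2\mathrm{Vol}(M)<1$. It also holds, with $\kappa$ small, if $H(x,0)=0$ and $\ip{h}{s}>0$ for $s\neq0$.

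A model of critical growth satisfying all four conditions is
$$H(x,s)=f(x)|s|^{2^*}+f_1(x)|s|^q,\qquad 2\leq q<2^*,$$
with $f,f_1$ smooth and positive, $q>3$ if $n=2$, and $q>2$ if $n=3$. Here $\beta=d\log f$.

The value of $E_H$ at a critical point is called its action. A critical $G$-orbit is non-degenerate if the kernel of the Hessian is the tangent space of the orbit. Our main results are the following.

\begin{theorem}\label{main}
Let $H$ be $G$-invariant and satisfy $(H0)$--$(H2)$ with $1<p\leq\frac{n+1}{n-1}$. If $p=\frac{n+1}{n-1}$, assume also $(H3)$.
\begin{itemize}
\item[(i)] The critical points of $E_H$ with action in a bounded interval form a bounded subset of $L^\infty\times\R$.
\item[(ii)] The Rabinowitz-Floer groups $H_*^{[a,b),G}(H)$ of Definition \ref{def} are well defined for all $a<b$. If $a,b$ are not critical values and the critical orbits with action between them are non-degenerate, these groups are the homology of a complex freely generated by those orbits and graded by the relative index.
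\item[(iii)] The total homology $H_*^G(H)=\varprojlim_{a\to-\infty}\varinjlim_{b\to+\infty}H_*^{[a,b),G}(H)$ is given, for $k\in\Z$, by
$$H_k^{\{1\}}(H)=0,\qquad H_k^{\Z_2}(H)=\Z_2,\qquad H_k^{S^1}(H)=\begin{cases}\Z_2&k\text{ even},\\0&k\text{ odd}.\end{cases}$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{sol}
Under the assumptions of Theorem \ref{main}, problem \eqref{prob} has a solution with $\lambda>0$ and a solution with $\lambda<0$. If $G\neq\{1\}$, the actions of the solutions are unbounded above and below. Moreover, in this case there is $c>0$ such that, for large $T$, at least $cT^n$ orbits of solutions have action in $(0,T]$, and likewise in $[-T,0)$.
\end{theorem}

\begin{theorem}\label{thBN}
Let $n\geq4$ and let $\eta,f$ be smooth positive functions on $M$. Then
$$D\psi=\eta\psi+f|\psi|^{\frac2{n-1}}\psi$$
has a sequence of solutions whose energy $\frac1{2n}\int_Mf|\psi|^{2^*}$ tends to infinity. There is $c>0$ such that, for large $\mathcal E$, at least $c\,\mathcal E$ distinct $S^1$-orbits of solutions have energy at most $\mathcal E$.
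\end{theorem}

Our boundary operator counts trajectories on a finite dimensional reduction, instead of the $\cH$-gradient lines used in \cite{M}. For sub-critical $p$ we recover the groups found there, and no result of \cite{M} is used in the proofs.

To prove the three theorems together we work in one of two settings, each with an operator $L$ and a range $I$ of actions:
\begin{itemize}
\item[(A)] $L=D$, $H$ is as in Theorem \ref{main}, and $I=\R$;
\item[(B)] $L=D-\eta$, $H=\frac1{2^*}f|s|^{2^*}$, with $n,\eta,f$ as in Theorem \ref{thBN}, $q=2$, and $I=[0,\infty)$.
\end{itemize}
From now on $E_H$ is defined with $L$ in place of $D$. We put $Q(u)=\frac12\int_M\ip{Lu}{u}$ and give $\cH$ the norm $\|u\|^2=\int_M\ip{(1+|L|)u}{u}$. The spectral subspaces of $L$ are denoted by $\cH_{<t}$, $\cH_{\leq t}$, and so on.

\section{Relative index and finite dimensional reduction}
\subsection{Truncation}
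Integrating $(H1)$ along rays bounds $H$ and $h$. Since $\frac{d}{dt}(H(x,ts)/t)=t^{-2}(\ip{h(x,ts)}{ts}-H(x,ts))$, condition $(H2)$ bounds $H$ from below. Thus
\begin{equation}\label{growth}
c|s|^{p+1}-C_1\leq H\leq C(1+|s|^{p+1}),\qquad |h|\leq C(1+|s|^p).
\end{equation}
Fix $\kappa'\in(0,\kappa)$ so close to $\kappa$ that $\xi'=\xi+(\kappa-\kappa')C_1$ satisfies $d_0:=\kappa'-\int_M\xi'>0$.

If $p$ is sub-critical, set $H_R=H$ for all $R$, and $\bar p=p$. If $p$ is critical, fix $\gamma<1$ with $\gamma\kappa>\kappa'$ and $\gamma2^*>\max(2,q)$, and set $\bar p=\gamma2^*-1$. Take a smooth non-increasing function $\zeta$, equal to $1$ on $(-\infty,1]$ and to $\gamma$ on $[2,\infty)$. Define $\varphi$ by $\varphi(t)=t$ for $t\leq1$ and $t\varphi'=\zeta\varphi$ for $t\geq1$. It is smooth, increasing and concave, and it is a multiple of $t^\gamma$ for $t\geq2$. We set
$$H_R=R\,\varphi(H/R),\qquad h_R=\partial_sH_R,\qquad H_\infty=H .$$
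Then $H_R$ is non-decreasing in $R$ and equals $H$ where $H\leq R$. For finite $R$ it satisfies $(H1)$ and \eqref{growth} with the sub-critical exponent $\bar p$, locally uniformly in $R$.

\begin{lemma}\label{trunc}
There is $R_*\geq1$ such that, with constants independent of $R\in[R_*,\infty]$,
$$H_R\geq|s|^2-C,\qquad \ip{h_R}{s}\geq\kappa'H_R-\xi',\qquad |h_R|^{\frac{2n}{n+1}}\leq C(H_R+C).$$
In setting (A) with $p$ critical, $H_R$ satisfies $(H3)$ uniformly in $R$. In setting (B), $\Pi_{H_R}\geq0$ and $|(H_R)_x-H_R\,d\log f|\leq C\,\Pi_{H_R}$.
\end{lemma}
\begin{proof}
Only the critical case needs a proof. Write $\varphi'$ for $\varphi'(H/R)\in(0,1]$, and let $\Delta=H_R-\varphi'H\geq0$. Where $H\geq R$ we have $H_R\geq H^\gamma$, which gives the first inequality. In the same region
$$\ip{h_R}{s}\geq\kappa\varphi'H-\|\xi\|_\infty\geq\gamma\kappa H_R-\|\xi\|_\infty\quad\text{and}\quad H_R\geq R.$$
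This gives the second inequality there if $R_*$ is large. Where $H\leq R$ it follows from the choice of $\xi'$. The third follows from $|h|^{\frac{2n}{n+1}}\leq C(H+C)$ and $\varphi'H\leq H_R$.

For the remaining statements we use
$$\Pi_{H_R}=\varphi'\Pi_H+n\Delta,\qquad (H_R)_x=\varphi'H_x,\qquad (H_R)_x-H_R\beta=\varphi'(H_x-H\beta)-\Delta\beta .$$
Where $H\leq2R$, $\varphi'$ is bounded below. Where $H\geq2R$, we have $\Delta=(1-\gamma)H_R\geq c|s|^q-C$. In setting (A) this gives $\Pi_{H_R}\geq c|s|^q-C$. Since $\Pi_H\geq-C$, we also have $\varphi'|\Pi_H|+\Delta\leq C(1+|\Pi_{H_R}|)$, so each alternative in $(H3)$ is preserved. In setting (B) we use $\Pi_H=0$ and $H_x=H\,d\log f$.
\end{proof}

Let $\Phi_R(u)=\int_MH_R(x,u)$ and $S_R=\{\Phi_R=1\}$. By Lemma \ref{trunc},
\begin{equation}\label{star}
\Phi_R(0)<1,\qquad\text{and}\qquad \Phi_R'(u)u\geq d_0,\quad\|u\|_2\leq C\quad\text{on }S_R .
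\end{equation}
So every ray meets $S_R$ exactly once, and transversally. Let $\Psi_R$ be the positively $2$-homogeneous function equal to $1$ on $S_R$. It is non-decreasing in $R$.

\begin{lemma}\label{mink}
The function $(R,u)\mapsto\Psi_R(u)$ is $C^2$ for $R<\infty$, $u\neq0$, and $\Psi_R(u)\geq c_0\|u\|_2^2$ with $c_0>0$ independent of $R$. For every $\eps>0$ and locally uniformly in $R<\infty$,
\begin{equation}\label{comp}
\Psi_R(w)+|\Psi_R''(u)(w,w)|\leq\eps\|w\|^2+C_{\eps,R}\|w\|_2^2\qquad(u\neq0,\ w\in\cH).
\end{equation}
\end{lemma}
\begin{proof}
The function $(R,u)\mapsto\Phi_R(u)$ is $C^2$ for $u\in L^{\bar p+1}$, so the first two statements follow from \eqref{star} and the implicit function theorem. In $L^{\bar p+1}$ the set $S_R$ is bounded and stays away from $0$, and $\Phi_R'$, $\Phi_R''$ are bounded on it. Differentiating $\Phi_R(u/\sqrt{\Psi_R(u)})=1$ twice expresses $\Psi_R''$ on $S_R$ through $u$, $\Phi_R'$, $\Phi_R''$ and negative powers of $\Phi_R'(u)u\geq d_0$. As $\Psi_R''$ is $0$-homogeneous, the left side of \eqref{comp} is at most $C_R\|w\|_{\bar p+1}^2$. We conclude by the compactness of $\cH\subset L^{\bar p+1}$.
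\end{proof}

On $S_R$ we have $\Psi_R'(u)=2\Phi_R'(u)/\Phi_R'(u)u$. Hence the critical points $(u,\lambda)$ of $E_{H_R}$ with action $a$ correspond to the critical rays of $Q-a\Psi_R$, and
\begin{equation}\label{mult}
\lambda=\frac{2a}{\Phi_R'(u)u}.
\end{equation}

\subsection{The reduction}
Let $V_1\subset V_2\subset\cdots$ be obtained by adding the eigenspaces of $L$ one at a time, by increasing modulus of the eigenvalue, the negative one first in case of a tie. The letter $V$ always denotes one of these spaces. We write
$$V^\perp=W^+\oplus W^-,\qquad d(V)=\dim_\R(V\cap\cH_{<0}),\qquad P(V)=(V\setminus0)/(\R_+\times G),$$
where $W^\pm$ are the positive and negative spectral parts. The closed manifold $P(V)$ is a sphere, a real projective space or a complex projective space.

\begin{definition}
A saddle function is a $G$-invariant, positively $2$-homogeneous function $J:\cH\to\R$, of class $C^2$ with bounded Hessian away from $0$, such that for some $V$ and $c>0$
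$$\pm J''(u)(w,w)\geq c\|w\|^2\qquad(u\neq0,\ w\in W^\pm).$$
Such a $V$ is called adapted to $J$.
\end{definition}
By \eqref{comp}, the functions $Q-a\Psi_R-t\|\cdot\|_2^2+\eps\|\cdot\|^2$ with $|\eps|\leq\frac14$ are saddle functions, and one $V$ is adapted to all of them when $a,t,R$ range in bounded sets.

Let $V$ be adapted to $J$ and let $\pi^\pm$ be the projections on $W^\pm$. For $v\in V$, the map $w\mapsto(\pi^+-\pi^-)\nabla J(v+w)$ is Lipschitz and strongly monotone on $V^\perp$. It therefore has a unique zero $w(v)$. This zero is homogeneous and equivariant in $v$. For $v\neq0$ it is $C^1$ in $v$ and in the above parameters, by the implicit function theorem. By convexity and concavity,
\begin{equation}\label{minmax}
J^V(v):=J(v+w(v))=\min_{w^+}\max_{w^-}J(v+w^++w^-)=\max_{w^-}\min_{w^+}J(v+w^++w^-).
\end{equation}
The first derivatives of $J^V$, in $v$ and in the parameters, are those of $J$ at $v+w(v)$. So $J^V$ is $C^2$ away from $0$, and its critical points correspond to those of $J$. We define the open set
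$$X_V(J)=\{J^V<0\}\subset P(V).$$
By \eqref{minmax}, $J\geq\hat J$ implies $X_V(J)\subset X_V(\hat J)$.

\subsection{The relative index}
Fix $R<\infty$ and $T>0$, and take $V$ adapted to $Q-a\Psi_R$ for $|a|\leq T$. Since $\partial_a(Q-a\Psi_R)^V(v)\leq-c_0\|v\|_2^2$, the equation
$$(Q-\tau\Psi_R)^V(v)=0$$
defines a proper $C^2$ function $\tau=\tau_R$ from an open subset of $P(V)$ to $(-T,T)$. We extend it continuously to $P(V)$ by the values $\pm T$. Then $X_V(Q-a\Psi_R)=\{\tau<a\}$ for $|a|<T$.

As in \cite{M}, the relative index $i_{rel}(u,\lambda)$ is the relative dimension, in the sense of \cite{AM}, of the negative space of the Hessian with respect to $\cH_{<0}\times\R$.

\begin{proposition}\label{index}
The critical points of $\tau_R$ at a level $a\in(-T,T)$ are in bijection with the critical orbits of $E_{H_R}$ of action $a$. The bijection preserves non-degeneracy, and the Morse index of $\tau_R$ equals $i_{rel}+d(V)$.
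\end{proposition}
\begin{proof}
Let $J=Q-a\Psi_R$. On $\{\tau=a\}$, $d\tau$ is a positive multiple of the differential of $J^V$ along the unit sphere, and the radial derivative of $J^V$ vanishes by Euler's identity. This gives the bijection. At a critical point the two Hessians are positive multiples of each other as well, once the radial and orbit directions are divided out.

Let $(u,\lambda)$ be a corresponding critical point, $u=v+w(v)$. By \eqref{star}, $E_{H_R}''$ has signature $(1,1)$ on the span of $(u,0)$ and $(0,1)$. The $E_{H_R}''$-orthogonal complement of this plane is a graph over $T_uS_R$, and there $E_{H_R}''$ is the Hessian of $Q|_{S_R}$. The latter is the restriction of $J''(u)$ to $T_uS_R$, and $u\in\ker J''(u)$. So $i_{rel}$ is the index of $J''(u)$ relative to $\cH_{<0}$, and the nullities differ by one. Finally, the change of variables $(y,w)\mapsto(y,w+w'(v)y)$ of $V\oplus V^\perp$ differs from the identity by an operator of finite rank, and it splits $J''(u)$ as $(J^V)''(v)\oplus J''(u)|_{V^\perp}$. The second summand is uniformly positive on $W^+$ and uniformly negative on $W^-$. Hence it is non-degenerate and has index zero relative to $W^-$.
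\end{proof}

\section{Compactness}
\subsection{Two regularity lemmas}
In this subsection $u$ is any spinor with
\begin{equation}\label{class}
|Du|\leq\Lambda(1+|u|^{2^*-1}),\qquad\|u\|_{2^*}\leq\Lambda,
\end{equation}
and constants may depend on $M$ and $\Lambda\geq1$. The resolvent $\Gamma=(D-i)^{-1}$ maps $L^a$ to $W^{1,a}$ for $1<a<\infty$. In particular $u$ is bounded in $W^{1,\frac{2n}{n+1}}$, and so
\begin{equation}\label{energy}
\int_M\big(1+|u|^{2^*}+|u||\nabla u|\big)\leq C .
\end{equation}
We set $e_u(t)=t^{2^*}\mathrm{Vol}\{|u|\geq t\}$. It tends to $0$ as $t\to\infty$.

\begin{lemma}\label{split}
For $0<\sigma<\frac13$ there is $\delta>0$ with the following property. If $1\leq t_0<t_1\leq\infty$ and $e_u\leq\delta$ on $[t_0,t_1)$, then $u=u'+u''$ with
$$\|u'\|_{n/\sigma}\leq C(t_0),\qquad\|u''\|_{n/(2m-\sigma)}\leq C\,t_1^{-(m-\sigma)/m}.$$
If $t_1=\infty$, then $\|u\|_\infty\leq C(t_0)$. In particular every $u$ satisfying \eqref{class} is bounded.
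\end{lemma}
\begin{proof}
Write $(D-i)u=g_0+Zu+g_1$, the three terms being the restrictions of the left side to $\{|u|<t_0\}$, $\{t_0\leq|u|<t_1\}$ and $\{|u|\geq t_1\}$. Here $Z$ is a field of real linear endomorphisms, vanishing off the second set, with $|Z|\leq C|u|^{1/m}$. The hypothesis gives $\|Z\|_{L^{n,\infty}}\leq C\delta^{1/n}$, with $C$ independent of $t_0,t_1$.

Let $\frac n{n-1}<b<\infty$ and $\frac1a=\frac1b+\frac1n$. Multiplication by $Z$ maps $L^b$ to the Lorentz space $L^{a,b}$ with norm at most $C\|Z\|_{L^{n,\infty}}$ \cite{O}. By the Sobolev inequality and real interpolation, $\Gamma$ maps $L^{a,b}$ to $L^b$. We choose $\delta$ so that $\Gamma Z$ has norm at most $\frac12$ on $L^b$ for $b=2^*$, $\frac n\sigma$ and $\frac n{2m-\sigma}$. Then, in $L^{2^*}$,
$$u=u'+u'',\qquad u'=\sum_{j\geq0}(\Gamma Z)^j\Gamma g_0,\qquad u''=\sum_{j\geq0}(\Gamma Z)^j\Gamma g_1 .$$
The bound on $u'$ follows from $|g_0|\leq C(t_0)$. For $a=\frac n{n-\sigma}$ we have $a(2^*-1)<2^*$, whence
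$$\|u''\|_{n/(2m-\sigma)}\leq C\|g_1\|_a\leq C\,t_1^{2^*-1-2^*/a}=C\,t_1^{-(m-\sigma)/m}.$$
If $t_1=\infty$, then $u=u'$. Since $\sigma(2^*-1)<1$, $Du$ is then bounded in some $L^b$ with $b>n$, and $u$ is bounded in $L^\infty$.
\end{proof}

For balls centered at a given point $x$, write $[u]_{b,\rho}=\big(\rho^{-n}\int_{B(x,\rho)}|u|^b\big)^{1/b}$. The next lemma is a standard $\eps$-regularity estimate.

\begin{lemma}\label{reg}
There are $\delta_0,\rho_0>0$ such that, if $\rho\leq\rho_0$ and $\int_{B(x,2\rho)}|u|^{2^*}\leq\delta_0$, then
$$\sup_{B(x,\rho)}|u|+\rho[\nabla u]_{1,\rho}\leq C\Theta,\qquad\text{where}\quad\Theta:=\rho+[u]_{\frac n{n-1},2\rho}\leq C\rho^{-m}.$$
\end{lemma}
\begin{proof}
The bound on $\Theta$ is H\"older's inequality. Let $\chi$ be a cut-off function in $B(x,2\rho)$ with $|\nabla\chi|\leq C/\rho$. For $1<a<n$ and $\frac1b=\frac1a-\frac1n$,
$$\|\chi u\|_b\leq C\|(D-i)(\chi u)\|_a\leq C\delta_0^{1/n}\|\chi u\|_b+C\rho^{-1}\|u\|_{L^a(\mathrm{supp}\,\chi)}+C\rho^{n/a}.$$
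The first term on the right is finite by Lemma \ref{split}, and it is absorbed if $\delta_0$ is small. Finitely many such steps on shrinking balls give $[u]_{2n(2^*-1),3\rho/2}\leq C\Theta$. Hence $[Du]_{2n,3\rho/2}\leq C(1+\Theta^{1+1/m})\leq C\Theta/\rho$. The interior $W^{1,2n}$ estimate and Morrey's inequality finish the proof.
\end{proof}

\subsection{A Pohozaev identity}
\begin{lemma}\label{poh}
Let $F\in C^1(\Sigma M)$ and let $u$ be a bounded solution of $\pm Du=F_s(x,u)$. Let $X$ be a smooth vector field, $\chi$ a smooth function, and $B=\nabla X-\chi\,\mathrm{Id}$. Then, with $(e_j)$ a local orthonormal frame,
$$\int_M\big(\chi\Pi_F+F_x(X)\big)=\int_M\Big(\big(\tfrac12\ip{F_s}{u}-F\big)\mathrm{tr}B\mp\tfrac12\sum_j\ip{e_j\cdot\nabla_{Be_j}u}{u}\Big).$$
\end{lemma}
\begin{proof}
For smooth $u$, the commutator $[D,\nabla_X]u$ is the sum of $\sum_je_j\cdot\nabla_{\nabla_{e_j}X}u$ and a real multiple of $\mathrm{Ric}(X)\cdot u$. The last term is orthogonal to $u$. Since $D$ is symmetric, integration by parts gives
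$$2\int_M\ip{Du}{\nabla_Xu}=\int_M\sum_j\ip{e_j\cdot\nabla_{\nabla_{e_j}X}u}{u}-\int_M\ip{Du}{u}\,\mathrm{div}X .$$
By density this holds in $W^{1,2}$, hence for our solution. By the chain rule,
$$\int_M\ip{F_s}{\nabla_Xu}=-\int_M\big(F\,\mathrm{div}X+F_x(X)\big).$$
We combine the two formulas using the equation, and substitute $\nabla X=\chi\,\mathrm{Id}+B$.
\end{proof}

\subsection{Exclusion of bubbles}
\begin{theorem}\label{apriori}
Let $F\in C^1(\Sigma M)$ satisfy $(H3)$ and
$$-\Lambda\leq F\leq\Lambda(1+|s|^{2^*}),\qquad|F_s|\leq\Lambda(1+|s|^{2^*-1}).$$
Then every weak solution of $\pm Du=F_s(x,u)$ with $\|u\|_{2^*}\leq\Lambda$ satisfies $\|u\|_\infty\leq C$, where $C$ depends only on $M$, $\Lambda$ and the data in $(H3)$.
\end{theorem}
\begin{proof}
Enlarging $\Lambda$, we may assume $\Pi_F\geq c|s|^q-\Lambda$. Let $\nu\in\{1,2\}$ be the number of the alternative that holds in $(H3)$, so that $\nu\leq n-1$. The condition on $q$ says that
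$$\theta:=n-mq<\vartheta:=\frac{\nu(n-1)}{n-1+\nu}.$$
Fix $\sigma\in(0,\frac13)$ with $\theta<\vartheta-2\sigma$, and take $\delta$ from Lemma \ref{split}. Suppose that $(F_k,u_k)$ satisfy the hypotheses with the same data, and that $\|u_k\|_\infty\to\infty$.

\emph{Step 1: the scale.} Along a subsequence, $u_k\to u_\infty\in L^{2^*}$ almost everywhere. Choose $t_0\geq1$ with $e_{u_\infty}<\delta$ on $[t_0,\infty)$, and set
$$T_k=\inf\{t\geq t_0:\ e_{u_k}(t)\geq\delta\}.$$
By Lemma \ref{split}, $T_k$ is finite for large $k$. Since the distribution function is monotone, $e_{u_k}(T_k)\geq\delta$. If a subsequence of $T_k$ had a finite limit $t$, the reverse Fatou lemma would give $e_{u_\infty}(t)\geq\delta$. So $T_k\to\infty$. We put $\eps=T_k^{-1/m}\to0$ and drop the index $k$. We have
\begin{equation}\label{two}
\mathrm{Vol}\{|u|\geq\eps^{-m}\}\geq\delta\eps^n,\qquad u=u'+u'',\quad\|u'\|_{n/\sigma}\leq C,\quad\|u''\|_{n/(2m-\sigma)}\leq C\eps^{m-\sigma}.
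\end{equation}

\emph{Step 2: a point of concentration.} Fix an integer $N>\Lambda^{2^*}/\delta_0$. By Lemma \ref{reg} there is a constant $K$ such that $|u(x)|\geq\eps^{-m}$ implies $\int_{B(x,2K\eps)}|u|^{2^*}>\delta_0$. So a maximal $4K\eps$-separated subset of $\{|u|\geq\eps^{-m}\}$ has at most $N$ points. The balls of radius $4K\eps$ about these points cover that set. By \eqref{two}, one of the points, say $x_0$, satisfies
\begin{equation}\label{lower}
\int_{B(x_0,4K\eps)}|u|^q\geq\frac\delta N\,\eps^{\theta}.
\end{equation}

\emph{Step 3: an annulus on which $u$ is small.} We use normal coordinates at $x_0$. Let $r_j=8^j\eps^{\vartheta/\nu}$ for $0\leq j<N$. The annuli $\{r_j/2\leq|x|<4r_j\}$ are disjoint, so the integral of $|u|^{2^*}$ over one of them is at most $\delta_0$. Let $r$ be the corresponding $r_j$. Then $\eps\ll r\ll1$ and
\begin{equation}\label{radius}
r^{n-1}\leq r^\nu\leq C\eps^\vartheta,\qquad(\eps/r)^{n-1}\leq\eps^\vartheta .
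\end{equation}
Let $\Omega=\{r\leq|x|\leq2r\}$ and $\omega=r^{m-\sigma}+(\eps/r)^{m-\sigma}$. At each point of $\Omega$, \eqref{two} and H\"older's inequality give
$$r+[u]_{\frac n{n-1},r/2}\leq C\big(r^{-\sigma}+\eps^{m-\sigma}r^{-2m+\sigma}\big)=Cr^{-m}\omega .$$
We apply Lemma \ref{reg} with $\rho=r/4$ on a bounded number of balls covering $\Omega$. Together with \eqref{radius} this yields
\begin{equation}\label{neck}
\int_\Omega\big(1+|u|^{2^*}+|u||\nabla u|\big)\leq C(r^n+\omega^{2^*}+\omega^2)\leq C\eps^{\vartheta-2\sigma}.
\end{equation}

\emph{Step 4: dilation about a barycenter.} Let $0\leq\chi\leq1$ be smooth, equal to $1$ for $|x|\leq r$ and to $0$ for $|x|\geq2r$, with $|\nabla\chi|\leq C/r$. Let $y$ be the barycenter, in our coordinates, of the positive measure $\chi\,(F(x,u)+2\Lambda)\,d\mathrm{vol}$. Then $|y|\leq2r$. We take
$$X=\chi\sum_j(x^j-y^j)\partial_j .$$
The Christoffel symbols are $O(r)$ on the support of $\chi$. So $B=\nabla X-\chi\,\mathrm{Id}$ is $O(r^2)$ for $|x|\leq r$, is bounded on $\Omega$, and vanishes elsewhere. Put $\mathcal I=\int_M\chi(\Pi_F+2\Lambda)$. By \eqref{lower}, Lemma \ref{poh}, \eqref{energy} and \eqref{neck},
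\begin{equation}\label{balance}
c\,\eps^\theta\leq\mathcal I\leq\Big|\int_MF_x(X)\Big|+Cr^2+C\eps^{\vartheta-2\sigma}.
\end{equation}
If $\nu=1$, then $|\int_MF_x(X)|\leq Cr$. If $\nu=2$, we write
$$F_x=(F_x-F\beta)+(F+2\Lambda)\beta-2\Lambda\beta .$$
The first term contributes at most $Cr\mathcal I$, because $1+|\Pi_F|\leq2(\Pi_F+2\Lambda)$. In the second term, $\beta(X)=\chi\sum_j\beta_j(0)(x^j-y^j)+O(r^2)$, and the leading part integrates to zero by the choice of $y$. So this term contributes $O(r^2)$. The third contributes $O(r^{n+1})$. We absorb $Cr\mathcal I$ in \eqref{balance}. In both cases we obtain
$$\eps^\theta\leq C(r^\nu+\eps^{\vartheta-2\sigma})\leq C\eps^{\vartheta-2\sigma},$$
which is impossible as $\eps\to0$.
\end{proof}

\begin{proposition}\label{bound}
For each $T>0$ there is $C_T$ such that, for all $R\in[R_*,\infty]$, every critical point of $E_{H_R}$ with action in $I\cap[-T,T]$ satisfies $\|u\|_\infty+|\lambda|\leq C_T$.
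\end{proposition}
\begin{proof}
By \eqref{mult}, $|\lambda|\leq2T/d_0$, and $\lambda$ has the sign of the action. By Lemma \ref{trunc} and the constraint, $\|u\|_2$ and $\|h_R(x,u)\|_{\frac{2n}{n+1}}$ are bounded. The equation then bounds $u$ in $W^{1,\frac{2n}{n+1}}\subset L^{2^*}$. For sub-critical $p$ the usual bootstrap finishes the proof.

Let $p$ be critical. Since $|h_R|\leq|h|$, the spinor $v=|\lambda|^mu$ satisfies \eqref{class} with a uniform $\Lambda$, and $\int_M|v|^{2^*}\leq C|\lambda|^n$. By Lemma \ref{reg} there is $\lambda_0>0$ such that $|v|\leq C$ whenever $|\lambda|\leq\lambda_0$. In that case $|Du|\leq C(1+|u|)$, and linear estimates bound $u$.

If $|\lambda|\geq\lambda_0$, we apply Theorem \ref{apriori}. In setting (A) we take $F=|\lambda|H_R$, which satisfies the hypotheses uniformly by Lemma \ref{trunc}. In setting (B) we have $\lambda>0$, and we take $F=\frac12\eta|s|^2+\lambda H_R$. By the same lemma,
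$$\Pi_F=\tfrac12\eta|s|^2+\lambda\Pi_{H_R}\geq c|s|^2,\qquad|F_x-F\,d\log f|\leq C\,\Pi_F .$$
This is $(H3)$(2) with $q=2$, because $2>2^*-\frac4{n+1}$ exactly when $n>3$.
\end{proof}

The case $R=\infty$ is Theorem \ref{main}(i). We now fix $R_T\geq R_*$, non-decreasing in $T$, such that $H(x,s)<R_T$ for $|s|\leq C_T$. For $R\geq R_T$, \emph{the functionals $E_H$ and $E_{H_R}$ have the same critical points with action in $I\cap[-T,T]$, with the same actions and Hessians.}

\section{Stability and construction of the homology}
\subsection{Independence of the reduction}
For saddle functions $J\geq\hat J$ we set
$$\hh_k(J,\hat J)=H_{k+d(V)}\big(X_V(\hat J),X_V(J)\big),\qquad\hh_k(J)=H_{k+d(V)}\big(P(V),X_V(J)\big).$$
Here $V$ is adapted to the functions involved. For the second group we also require $k+d(V)<\dim V-1$, which holds for large $V$. Decreasing the functions enlarges the sets and induces homomorphisms, which we call the natural maps.

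\begin{lemma}\label{susp}
These groups do not depend on $V$, up to isomorphisms commuting with the natural maps.
\end{lemma}
\begin{proof}
Let $\tilde V=V\oplus W$ be the next space in the chain, and let $\pi:P(\tilde V)\setminus P(W)\to P(V)$ be the projection.

Suppose that $W\subset W^+$. By \eqref{minmax}, $J^{\tilde V}(v+y)$ is strictly convex in $y\in W$. Its minimum is $J^V(v)$, attained at the $W$-component of $w(v)$. So $X_{\tilde V}(J)$ misses $P(W)$, and $\pi$ maps it onto $X_V(J)$ with convex fibers and a continuous section. This map is therefore a homotopy equivalence, and the same is true for $\hat J$. The five lemma settles the first group. For the second, note in addition that $\pi$ itself is a homotopy equivalence, and that removing $P(W)$, of codimension $\dim V$, does not change homology in degrees less than $\dim V-1$.

Suppose that $W\subset W^-$. Then $J^{\tilde V}(v+y)$ is strictly concave in $y$, with maximum $J^V(v)$. Let $Y_V(J)=P(V)\setminus X_V(J)$. The same argument shows that $\pi:Y_{\tilde V}(J)\to Y_V(J)$ is a homotopy equivalence. For compact sets $\hat Y\subset Y$ in a closed manifold $P$, duality \cite[Theorem 6.2.17]{Sp} gives isomorphisms
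$$H_j(P\setminus\hat Y,P\setminus Y)\cong\check H^{\dim P-j}(Y,\hat Y),$$
natural under inclusions. We apply this with $Y=Y_V(J)$, and with $\hat Y=Y_V(\hat J)$ or $\hat Y=\emptyset$. Since $\dim P(V)-d(V)$ does not change in this step, the claim follows.
\end{proof}

The triple $(P(V),X_V(\hat J),X_V(J))$ gives, in any bounded range of degrees and for large $V$, an exact sequence
\begin{equation}\label{exact}
\hh_{k+1}(\hat J)\longrightarrow\hh_k(J,\hat J)\longrightarrow\hh_k(J)\longrightarrow\hh_k(\hat J).
\end{equation}

\subsection{Independence of the truncation}
\begin{proposition}\label{stab}
Let $a\in I$, $|a|<T$ and $R_T\leq R\leq R'<\infty$. For large $V$, one of the sets $X_V(Q-a\Psi_R)$, $X_V(Q-a\Psi_{R'})$ contains the other, and the inclusion induces an isomorphism in homology.
\end{proposition}
\begin{proof}
For $a=0$ the sets are equal, so let $a\neq0$. Parametrize $[R,R']$ affinely by $t\in[0,1]$, in the direction for which the sets $X_t=\{\tau_t<a\}$ increase. Choose $\alpha_0>0$ with $[a-\alpha_0,a+\alpha_0]\subset I\cap(-T,T)$, and consider the compact set $\mathcal K=\{(t,v):|\tau_t(v)-a|\leq\alpha_0\}$.

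If $d\tau_t=0$ at a point of $\mathcal K$, the corresponding solution satisfies $H(x,u)<R_T$ by Proposition \ref{bound}. Then $\Phi_R(u)$ and $\Psi_R(u)$ do not vary with the truncation parameter, so $\partial_t\tau_t=0$ at that point. Given $\alpha\in(0,\alpha_0)$, we can therefore find a smooth time dependent vector field $\mathcal Y_t$ on $P(V)$ with
$$|\partial_t\tau_t+d\tau_t(\mathcal Y_t)|<\alpha\quad\text{on }\mathcal K .$$
Indeed, this is solvable near a point where $d\tau_t\neq0$, the zero field solves it near a point where $d\tau_t=0$, and a partition of unity glues the local solutions. Let $\phi_t$ be the flow of $\mathcal Y_t$, with $\phi_0$ the identity. If $\tau_t\leq a-\alpha$ at one time along a flow line, then $\tau_t<a$ along it for all $t\in[0,1]$.

Let $z$ be a cycle in $X_1$, and take $\alpha$ with $\tau_1\leq a-\alpha$ on $z$. Then $\phi_t\phi_1^{-1}z$ lies in $X_t\subset X_1$, so $z$ is homologous to a cycle in $X_0$. Next let $z$ be a cycle in $X_0$ which bounds a chain $z'$ in $X_1$. Take $\alpha$ such that $\tau_1\leq a-\alpha$ on $z'$, and $\tau_t\leq a-\alpha$ on $z$ for all $t$. Then all the cycles $\phi_t^{-1}z$ and the chain $\phi_1^{-1}z'$ lie in $X_0$. So $z$ bounds in $X_0$.
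\end{proof}

Notice that $a$ is allowed to be a critical value. The same proof compares two profiles $\hat\zeta\leq\zeta$, using the segment between them at a fixed large $R$: along it the truncations are monotone, their exponents stay in a compact subset of $(2,2^*)$, and Lemmas \ref{trunc} and \ref{mink} hold uniformly. Any two profiles $\zeta_1,\zeta_2$ lie above a third, namely $\gamma+(\zeta_1-\gamma)(\zeta_2-\gamma)/(1-\gamma)$ with $\gamma=\min(\gamma_1,\gamma_2)$.

\subsection{Construction of the homology}
For $a\in I$ we put $J_a=Q-a\Psi_{R_{|a|+1}}$. Since $\Psi_R$ increases with $R$,
\begin{equation}\label{strict}
J_a\geq J_b+c_0(b-a)\|\cdot\|_2^2\qquad\text{for }a<b .
\end{equation}
In particular $J_a^V>J_b^V$ on $V\setminus0$.

\begin{definition}\label{def}
For $a<b$ in $I$, the Rabinowitz-Floer homology of $H$ in the window $[a,b)$ is
$$H_k^{[a,b),G}(H)=\hh_k(J_a,J_b).$$
Limits in $a$ and $b$ are taken with respect to the natural maps.
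\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{susp} and Proposition \ref{stab}, applied to one end of the window at a time, this group is identified with $\hh_k(Q-a\Psi_R,Q-b\Psi_R)$ for every large $R$. The identifications come from inclusions, so they commute with the natural maps. Hence neither the groups nor the maps depend on the choice of $V$, $R_T$ or $\zeta$.

Let $T>\max(|a|,|b|)+1$ and $R\geq R_T$. Under the non-degeneracy assumption, Proposition \ref{index} shows that $\tau_R$ is a Morse function on the compact cobordism $\{a\leq\tau_R\leq b\}$. Its critical points are the critical orbits of $E_H$ itself with action in $[a,b]$, and their Morse indices are $i_{rel}+d(V)$. Choose a Morse-Smale negative gradient-like field for $\tau_R$, let $\mathcal M(z,z')$ be its space of unparametrized trajectories from $z$ to $z'$, and set
$$\partial z=\sum_{i_{rel}(z')=i_{rel}(z)-1}\big(\sharp\mathcal M(z,z')\bmod2\big)\,z'.$$
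By finite dimensional Morse theory, $\partial^2=0$ and the homology in degree $k$ is $H_{k+d(V)}(\{\tau_R<b\},\{\tau_R<a\})$.
\end{proof}

\section{Computation of the different homologies}
\subsection{The linear case}
For $|\eps|\leq\frac14$ let $Q_{t,\eps}=Q-t\|\cdot\|_2^2+\eps\|\cdot\|^2$. On the eigenspace of $L$ with eigenvalue $\mu$ this form has the coefficient $\frac\mu2-t+\eps(1+|\mu|)$, which increases with $\mu$. Its reduction is its restriction to $V$, and $X_V(Q_{t,\eps})$ deformation retracts onto $P(V^-)$, where $V^-$ is its negative spectral subspace in $V$. Write $\dim_\R V^-=d(V)+\iota$. The integer $\iota=\iota(t,\eps)$ does not depend on $V$, it vanishes for $t=\eps=0$, and it tends to $\pm\infty$ as $t\to\pm\infty$. Both $\iota$ and $d(V)$ are even. From the homology of spheres and projective spaces,
\begin{equation}\label{linear}
\hh_k(Q_{t,\eps})=\Z_2\quad\text{if}\quad
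\begin{cases}k=\iota,&G=\{1\},\\ k\geq\iota,&G=\Z_2,\\ k\geq\iota\text{ and $k$ is even},&G=S^1,\end{cases}
\end{equation}
and $\hh_k(Q_{t,\eps})=0$ otherwise. A natural map between two non-zero groups of this list is an isomorphism.

\subsection{The general case}
\begin{lemma}\label{die}
For $b\geq0$ and $k\in\Z$, the natural map $\hh_k(J_b)\to\hh_k(J_{b'})$ vanishes for large $b'$. Consequently $\varinjlim_bH_k^{[a,b),G}(H)=\hh_k(J_a)$.
\end{lemma}
\begin{proof}
Fix a large $V$. By \eqref{strict} and the compactness of $P(V)$, there is $\eps>0$ such that $J=J_{b+1}+\eps\|\cdot\|^2$ satisfies
$$X_V(J_b)\subset X_V(J)\subset X_V(J_{b+1}).$$
So the image of $\hh_k(J_b)$ in $\hh_k(J_{b+1})$ is contained in that of $\hh_k(J)$. By \eqref{comp}, $J\geq Q_{t,0}$ for large $t$, and we may assume $\hh_k(Q_{t,0})=0$ by \eqref{linear}. For $b'\geq t/c_0$ we have $Q_{t,0}\geq J_{b'}$, so $\hh_k(J)\to\hh_k(J_{b'})$ is zero. The last statement follows from \eqref{exact}.
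\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Fix $k$. For $t$ sufficiently negative, the natural maps identify all the groups $\hh_k(Q_{t,\eps})$ with one group $\mathbb L_k$. By \eqref{linear} it is the group in the statement. In view of Lemma \ref{die} we must prove that $\varprojlim_a\hh_k(J_a)=\mathbb L_k$.

For $a$ sufficiently negative, the inequality $J_a\geq Q_{c_0a,0}$ gives compatible maps $\ell_a:\hh_k(J_a)\to\mathbb L_k$. By \eqref{comp} we also have $Q_{t,1/4}\geq J_a$ for all sufficiently negative $t$, depending on $a$. This gives compatible right inverses of the $\ell_a$. Hence $\varprojlim\ell_a$ is onto.

To prove that it is injective, fix such an $a$ and a large $V$. By \eqref{strict} there is $\eps>0$ such that $J=J_a-\eps\|\cdot\|^2$ satisfies $X_V(J_a)\subset X_V(J)\subset X_V(J_{a+1})$. So $\hh_k(J_a)\to\hh_k(J_{a+1})$ factors through the natural map to $\hh_k(J)$. For $a'$ sufficiently negative, \eqref{comp} gives
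$$J_{a'}\geq Q_{c_0a',0}\geq J .$$
Therefore $\hh_k(J_{a'})\to\hh_k(J_{a+1})$ vanishes on $\ker\ell_{a'}$. An element of the kernel of $\varprojlim\ell_a$ thus has zero component in $\hh_k(J_{a+1})$ for all sufficiently negative $a$, and so it is zero.
\end{proof}

\section{Applications}
\subsection{Existence and multiplicity}
\begin{proposition}\label{positive}
In both settings, $E_H$ has a positive critical value. If $G\neq\{1\}$, its critical values are unbounded above, and the number of critical orbits with action in $(0,T]$ is at least the number of eigenvalues of $L$ in $(0,2c_0T)$, counted with complex multiplicity.
\end{proposition}
\begin{proof}
Suppose that $[b,\infty)$ contains no critical value, where $b>0$. By Proposition \ref{stab} and the gradient flow of $\tau_R$, every map $\hh_k(J_b)\to\hh_k(J_{b'})$ with $b'>b$ is an isomorphism. Lemma \ref{die} then gives
\begin{equation}\label{zero}
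\hh_k(J_b)=0\quad\text{for all }k .
\end{equation}

For small $b>0$ we have $Q_{c_0b,0}\geq J_b\geq Q_{0,-Cb}$, and both quadratic forms have negative space $\cH_{\leq0}$. By \eqref{linear}, a non-zero isomorphism factors through $\hh_k(J_b)$ for $k=\dim_\R\ker L$. So \eqref{zero} fails, and there is a positive critical value.

Now let $G\neq\{1\}$. If \eqref{zero} held for some $b>0$, then \eqref{exact} would give $\hh_k(J_0,J_b)=\hh_k(Q)=\Z_2$ for all even $k\geq0$. But $\hh_*(J_0,J_b)$ is the homology of a pair of open sets in a fixed finite dimensional manifold, so it vanishes in large degrees. Hence the critical values are unbounded above.

For the count we use the cohomological min-max of Fadell and Rabinowitz \cite{FR}, for the function $\tau_R$ with range $[-T-1,T+1]$, where $R=R_{T+1}$ and $V$ is large. Let $\varpi$ generate the cohomology ring of $P(V)$. Let $j_0$ and $j_1$ be the dimensions of $V\cap\cH_{\leq0}$ and $V\cap\cH_{<2c_0T}$, over $\R$ if $G=\Z_2$ and over $\mathbb C$ if $G=S^1$. For $j_0<j\leq j_1$ put
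$$a_j=\inf\{a:\ \varpi^{j-1}\text{ is non-zero on }\{\tau_R<a\}\}.$$
For small $b>0$ we have $\{\tau_R<b\}\subset X_V(Q_{0,-Cb})$, so $a_j>0$. We also have $\{\tau_R<T\}\supset X_V(Q_{c_0T,0})$, so $a_j\leq T$. By the Lusternik-Schnirelmann theorem each $a_j$ is a critical value, and if two of them coincide, that level contains infinitely many critical points. So there are at least $j_1-j_0$ critical points with value in $(0,T]$. They are critical orbits of $E_H$ by Propositions \ref{index} and \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sol}]
The principal symbol of $L$ has eigenvalues of both signs, with equal multiplicities. By Weyl's law, $L$ has at least $ct^n$ eigenvalues in $(0,t)$ for large $t$. Proposition \ref{positive} and \eqref{mult} now give the statements on positive actions. All our arguments apply equally to $-D$, which gives the statements on negative actions.
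\end{proof}

\subsection{The Brezis-Nirenberg problem}
\begin{proof}[Proof of Theorem \ref{thBN}]
We use setting (B) with $G=S^1$. A critical point of action $a>0$ satisfies
$$(D-\eta)u=\lambda f|u|^{1/m}u,\qquad\int_Mf|u|^{2^*}=2^*,\qquad\lambda=\frac{2a}{2^*}.$$
Then $\psi=\lambda^mu$ solves the equation of the theorem and has energy $\lambda^n/(n-1)$. Distinct critical orbits give distinct orbits of solutions. Proposition \ref{positive} and Weyl's law complete the proof.
\end{proof}

\subsection{Some remarks on the hypotheses}
Condition $(H3)$ cannot be removed from Theorems \ref{main} and \ref{sol}, because of the Kazdan-Warner type obstruction of Ammann, Humbert and Ould Ahmedou \cite{AHO}. On the round sphere $S^n\subset\R^{n+1}$, take $H=(2+x_{n+1})|s|^{2^*}$. It is $S^1$-invariant and satisfies $(H0)$--$(H2)$, but $\Pi_H=0$. The field $X=\nabla x_{n+1}$ satisfies $\nabla X=-x_{n+1}\mathrm{Id}$. A solution of \eqref{prob} is bounded by Lemma \ref{split}, and Lemma \ref{poh} with $B=0$ gives
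$$\lambda\int_{S^n}|X|^2|u|^{2^*}=0 .$$
As $S^n$ has no harmonic spinors, $u=0$, which violates the constraint. So $E_H$ has no critical point, and no complex generated by its critical orbits can have the equivariant homology of Theorem \ref{main}. The same example shows that Theorem \ref{thBN} fails for $\eta=0$.

We do not know whether the lower bounds on $q$ in $(H3)$ are optimal, nor whether Theorem \ref{thBN} holds for $n=2,3$.

\end{document}
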